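\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\avg}{\langle F,G\rangle}
\newcommand{\Mreg}{M_{\mathrm{reg}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{Poisson Brackets in $L^p$ and Symplectic Volumes of Fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Samvelyan and Zapolsky proved that on surfaces the $L^p$ norm of the Poisson
bracket is lower semicontinuous under uniform convergence, and asked whether this
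persists in higher dimensions. We show that it fails for every finite $p$ on every
symplectic manifold of dimension at least four, and we compute the lower
semicontinuous envelope. It is the $L^p$ norm of the bracket averaged over the
connected components of the common level sets. We also compute the $L^p$ Poisson
bracket invariant of every quadruple of compact sets, and find the sharp rate of
semicontinuity on surfaces.
\end{abstract}

\section{Introduction and results.}

Let $(M,\omega)$ be a symplectic manifold of dimension $2n$ without boundary, and
put $\mu:=\omega^n/n!$ and $\Omega:=\omega^{n-1}/(n-1)!$. The Poisson bracket of two
smooth functions is given by
\[
dF\wedge dG\wedge\Omega=\{F,G\}\,\mu .
\]
We write $\|\cdot\|$ for the uniform norm and $\|\cdot\|_p$ for the norm of
$L^p(\mu)$. Although the bracket involves derivatives, the functional
$(F,G)\mapsto\|\{F,G\}\|$ on $C_c^\infty(M)\times C_c^\infty(M)$ is lower
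semicontinuous in the uniform topology. This {\it $C^0$-rigidity} was discovered by
F.~Cardin and C.~Viterbo \cite{CV}. In the form just stated it was proved by
F.~Zapolsky for surfaces \cite{Z}, and in general by M.~Entov and L.~Polterovich
\cite{EP} and by L.~Buhovsky \cite{B1}, who also found the rate of convergence.

The study of finite $p$ was taken up by K.~Samvelyan \cite{S}, who found evidence of
flexibility in higher dimensions but left semicontinuity open. Samvelyan and Zapolsky
\cite{SZ} proved that $\|\{F,G\}\|_p$ is lower semicontinuous when $n=1$, and posed
two problems \cite[Questions 1.5 and 1.6]{SZ}.

\begin{question}\label{q:lsc}
Let $1\le p<\infty$. Is $(F,G)\mapsto\|\{F,G\}\|_p$ lower semicontinuous in the
uniform topology in every dimension?
\end{question}

\begin{question}\label{q:rate}
What is its modulus of semicontinuity? Is the loss caused by perturbations of size
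$\delta$ at most $C(F,G)\,\delta^\kappa$ for some $\kappa>0$?
\end{question}

We answer both. Our starting point is the approach of L.~Buhovsky, A.~Logunov and
S.~Tanny to partitions of unity on surfaces \cite{BLT}. They treat the $L^1$ norm of a
bracket as the average number of intersection points of level sets, and then ask how
many intersections are forced by topology. In dimension $2n$ two level sets meet along
a submanifold of codimension two, and the number of points is replaced by the integral
of $|\Omega|$. Topology forces the integral of $\Omega$ over each connected component.
Most of this paper is spent showing that it forces nothing else.

\subsection{The $L^p$ norm in arbitrary dimension.}

Let $F,G\in C_c^\infty(M)$, and let $\Mreg$ be the preimage of the set of regular
values of $\Phi:=(F,G):M\to\R^2$. The set of regular values is open, and over it
$\Phi$ is a locally trivial fibration with compact fibres. Each regular fibre is
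oriented by its Liouville volume form $\lambda$, defined by
$dF\wedge dG\wedge\lambda=\mu$. On such a fibre we have $\Omega=\{F,G\}\lambda$.

\begin{defin}
For $x\in\Mreg$ let $C_x$ be the connected component of $\Phi^{-1}(\Phi(x))$
containing $x$. The {\it averaged bracket} is the function
\begin{equation}\label{eq:avg}
\avg(x):=\frac{\int_{C_x}\{F,G\}\,\lambda}{\int_{C_x}\lambda}
=\frac{\int_{C_x}\Omega}{\int_{C_x}\lambda},
\end{equation}
extended by zero outside $\Mreg$.
\end{defin}

\begin{thm}\label{thm:envelope}
For every symplectic manifold $M$, all $F,G\in C_c^\infty(M)$ and all
$1\le p<\infty$,
\begin{equation}\label{eq:envelope}
\liminf_{F'\to F,\ G'\to G}\|\{F',G'\}\|_p=\|\avg\|_p ,
\end{equation}
where $F',G'\in C_c^\infty(M)$ converge uniformly. Moreover, there are such sequences
$F_k\to F$, $G_k\to G$ for which $\{F_k,G_k\}\to\avg$ in $L^p$.
\end{thm}

On a surface each $C_x$ is a point, so $\avg=\{F,G\}$ almost everywhere and
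\eqref{eq:envelope} is the theorem of \cite{SZ}. In higher dimensions the picture is
very different.

\begin{cor}\label{cor:flexible}
Let $n\ge2$ and $1\le p<\infty$. Assume that $\omega^{n-1}$ is exact near $\supp F$,
or that $M=\mathbb{C}P^n$. Then $(F,G)$ is a uniform limit of pairs $(F_k,G_k)$ with
$\|\{F_k,G_k\}\|_p\to0$. In particular, the answer to Question~\ref{q:lsc} is negative
for every finite $p$ on every symplectic manifold of dimension at least four.
\end{cor}

\begin{cor}\label{cor:criterion}
For $1<p<\infty$, the functional $\|\{\cdot,\cdot\}\|_p$ is lower semicontinuous at
$(F,G)$ if and only if
\[
dF\wedge dG\wedge d\{F,G\}=0 .
\]
For $p=1$, it is lower semicontinuous at $(F,G)$ if and only if $\{F,G\}$ does not
take both signs on any component of a regular fibre.
\end{cor}

On a closed manifold we can describe all the possible limits of the brackets.

\begin{thm}\label{thm:graph}
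Let $M$ be closed, $F,G\in C^\infty(M)$, $1\le p<\infty$ and $h\in L^p(M)$. The
following are equivalent.
\begin{itemize}
\item[(i)] There are smooth $F_k\to F$ and $G_k\to G$, converging uniformly, such that
$\{F_k,G_k\}\to h$ in $L^p$.
\item[(ii)] $\int_U h\,\mu=\int_U\{F,G\}\,\mu$ for every open square\footnote{All
squares have sides parallel to the axes.} $Q\subset\R^2$ and every connected component
$U$ of $\Phi^{-1}(Q)$.
\end{itemize}
\end{thm}

\begin{rem}\
\begin{itemize}
\item Rigid non-commuting pairs exist in all dimensions. For instance,
Corollary~\ref{cor:criterion} applies to functions on a product of closed symplectic
manifolds that are pulled back from a two-dimensional factor.
\item Our construction gives no bound on the uniform norms $\|\{F_k,G_k\}\|$. By
$C^0$-rigidity their lower limit is at least $\|\{F,G\}\|$.
\end{itemize}
\end{rem}

\subsection{Poisson bracket invariants of quadruples.}

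Let $X_0,X_1,Y_0,Y_1\subset M$ be compact sets with
$X_0\cap X_1=Y_0\cap Y_1=\emptyset$, and let $X$ be their union. Call a pair
$F,G\in C_c^\infty(M)$ {\it admissible} if $F|_{X_0}\le0$, $F|_{X_1}\ge1$,
$G|_{Y_0}\le0$ and $G|_{Y_1}\ge1$. The invariant $pb_4^p$ is the infimum of
$\|\{F,G\}\|_p$ over admissible pairs. It was introduced in \cite{BEP} for $p=\infty$
and in \cite{S} for finite $p$. For a connected component $U$ of $M\setminus X$ put
\[
a_U:=\int_{U\cap(F,G)^{-1}(v)}\Omega ,
\]
where $(F,G)$ is admissible and $v\in(0,1)^2$ is a regular value. We will see that
$a_U$ does not depend on these choices, and that it vanishes for all but finitely
many $U$.

\begin{thm}\label{thm:pb4}
For every such quadruple and every $1\le p<\infty$,
\begin{equation}\label{eq:pb4}
pb_4^p(X_0,X_1,Y_0,Y_1)=\Big(\sum_U|a_U|^p\,\mu(U)^{1-p}\Big)^{1/p}.
\end{equation}
If $\mu(U)=\infty$, then $\mu(U)^{1-p}$ means $1$ for $p=1$ and $0$ for $p>1$.
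\end{thm}

\begin{rem}
For the sides of a quadrilateral on a surface, \eqref{eq:pb4} was proved in \cite{S}.
The same paper considers the sides of a square in $\R^2$ multiplied by the zero
section of $T^*S^1$. For this quadruple $pb_4^\infty>0$, while $pb_4^p=0$ for $p\le2$,
and the range $2<p<\infty$ was left open there. We will see that $\sum_U a_U=0$. Hence
$pb_4^p=0$ for all finite $p$ whenever $M\setminus X$ is connected, which settles this
case.
\end{rem}

\subsection{Sharp bounds on surfaces.}

By Corollary~\ref{cor:flexible}, a bound as in Question~\ref{q:rate} can hold for all
pairs only on surfaces. Set
\[
\Delta_p(\delta):=\|\{F,G\}\|_p-
\inf\big\{\|\{F',G'\}\|_p:\ \|F'-F\|\le\delta,\ \|G'-G\|\le\delta\big\}.
\]

\begin{thm}\label{thm:rate}
Let $M$ be a symplectic surface and $F,G\in C_c^\infty(M)$. If $1<p<\infty$, then
$\Delta_p(\delta)\le C(F,G,p)\,\delta$. If $p=1$, then
$\Delta_1(\delta)\le C(F,G,\kappa)\,\delta^\kappa$ for every $0<\kappa<1$.
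\end{thm}

These exponents cannot be improved, see Example~\ref{ex:sharp}. For the uniform norm
the corresponding exponent is $2/3$ \cite{B1}.

\section{Volumes of fibres and Poisson bracket.}\label{sec:fibres}

For a smooth map $\Psi$ from a symplectic manifold to $\R^2$, we denote by $J_\Psi$
the bracket of its two components. Lebesgue measure is denoted by $|\cdot|$. When
$n=1$, integrating $|\Omega|$ over a fibre means counting its points, and integrating
$\Omega$ means counting them with signs. We begin with the higher-dimensional form of
\cite[Lemma 2.1]{BLT}, and with its topological companion. Both are standard, and they
are proved in Appendix~\ref{app:fibres}.

\begin{lemma}\label{lem:count}
Let $U$ be a symplectic manifold, $\Psi:U\to\R^2$ a smooth map, and $u\ge0$ a Borel
function on $U$. Then
\begin{equation}\label{eq:count}
\int_U u\,|J_\Psi|\,\mu=\int_{\R^2}\Big(\int_{\Psi^{-1}(v)}u\,|\Omega|\Big)\,dv .
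\end{equation}
If this is finite, the same identity holds without absolute values. The regular points
lying over critical values form a null set. In particular, $J_\Psi=0$ almost
everywhere on the preimage of the set of critical values.
\end{lemma}

A map to $\R^2$ is {\it proper over} an open set $O$ if compact subsets of $O$ have
compact preimages.

\begin{lemma}\label{lem:invariance}
Let $O\subset\R^2$ be open and connected, and let $(t,x)\mapsto\Psi_t(x)$ be a smooth
map $[0,1]\times U\to\R^2$ which is proper over $O$. Then the number
$a:=\int_{\Psi_t^{-1}(v)}\Omega$ is the same for all $t$ and all regular values
$v\in O$ of $\Psi_t$. For $\chi\in C_c^\infty(O)$ we have
$\int_U\chi(\Psi_t)J_{\Psi_t}\,\mu=a\int\chi\,dv$.
\end{lemma}

We call $a$ the {\it fibre volume}. Here is the typical use of the lemma. Let $Q$ be
an open square and $\Phi:U\to Q$ a proper map, and suppose that each component of
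$\Psi$ is within $\delta$ of the corresponding component of $\Phi$. Let $Q_\delta$ be
the concentric open square whose side is shorter by $2\delta$. The linear homotopy from
$\Phi$ to $\Psi$ is proper over $Q_\delta$, so the two maps have the same fibre volume
$a$ there. By \eqref{eq:count},
\begin{equation}\label{eq:lower}
\int_U|J_\Psi|\,\mu\ge|a|\,|Q_\delta| .
\end{equation}

All our upper bounds come from the following proposition, which is the heart of the
paper. It is proved in Sections~\ref{sec:products} and~\ref{sec:prescribe}.

\begin{prop}\label{prop:main}
Let $U$ be a connected symplectic manifold of finite volume, $Q\subset\R^2$ an open
square, and $\Phi:U\to Q$ a proper smooth map with $J_\Phi$ bounded. Let
$1\le p<\infty$, and let $h\in L^p(U)$ satisfy $\int_U h\,\mu=\int_U J_\Phi\,\mu$.
Then for every $\epsilon>0$ there is a smooth map $\Psi:U\to Q$, equal to $\Phi$
outside a compact set, such that $\|J_\Psi-h\|_p<\epsilon$.
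\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:envelope}]
Consider the open dyadic squares $Q$ of side $2^{-k}$ whose closures consist of
regular values of $\Phi$. Let $\mathcal U_k$ be the finite collection of connected
components of their preimages. Each $U\in\mathcal U_k$ has finite volume and is mapped
properly to its square. Let $c_U$ be the mean value of $J_\Phi$ on $U$, and let $h_k$
be equal to $c_U$ on each $U\in\mathcal U_k$ and to zero elsewhere.

Since $U$ is a union of components of fibres, $c_U$ is also the mean value of $\avg$
on $U$. The function $\avg$ is continuous on $\Mreg$ and constant on each $C_x$. For
almost every $x\in\Mreg$ and all large $k$, some member of $\mathcal U_k$ contains
$x$, and these members shrink to $C_x$. Thus $h_k\to\avg$ almost everywhere. All these
functions are bounded by $\|J_\Phi\|$ and vanish outside $\supp F$, so $h_k\to\avg$ in
$L^p$.

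For the lower bound, fix $k$ and let $\Psi=(F',G')$ be $\delta$-close to $\Phi$, where
$\delta<2^{-k-1}$. If $U\in\mathcal U_k$ lies over $Q$ and has fibre volume $a$, then
$c_U\mu(U)=a|Q|$ by Lemma~\ref{lem:count}. As in \cite{SZ}, we pass from $L^1$ to
$L^p$ by H\"older's inequality. From \eqref{eq:lower} we get
\[
\int_U|J_\Psi|^p\mu\ \ge\ \mu(U)^{1-p}\big(|a|\,|Q_\delta|\big)^p
=(1-2^{k+1}\delta)^{2p}\,|c_U|^p\mu(U).
\]
Sum over $U$ and let $\delta\to0$. This shows that the left-hand side of
\eqref{eq:envelope} is at least $\|h_k\|_p$ for every $k$, and so it is at least
$\|\avg\|_p$.

For the upper bound, let $\tilde h_k$ be equal to $h_k$ on the members of
$\mathcal U_k$ and to $J_\Phi$ elsewhere. Since $J_\Phi=0$ almost everywhere outside
$\Mreg$, we also have $\tilde h_k\to\avg$ in $L^p$. Apply Proposition~\ref{prop:main}
on each $U\in\mathcal U_k$ with $h=c_U$, and leave $\Phi$ unchanged elsewhere. We
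obtain $F_k,G_k\in C_c^\infty(M)$ with $\|\{F_k,G_k\}-\tilde h_k\|_p<1/k$. On each $U$
the old and the new values lie in the same square, so
$\|F_k-F\|,\|G_k-G\|\le2^{-k}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:flexible}]
It suffices to check that $\int_C\Omega=0$ for each component $C$ of a regular fibre.
Since $C\subset\supp F$, in the first case this follows from Stokes' theorem. In
$\mathbb{C}P^n$, the class Poincar\'e dual to $C$ has square zero, because the normal
bundle of $C$ is trivial. As $n\ge2$, the class itself is zero. For the last assertion,
take any non-commuting pair supported in a Darboux ball.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:criterion}]
By Theorem~\ref{thm:envelope}, semicontinuity at $(F,G)$ means that
$\|\avg\|_p=\|J_\Phi\|_p$. On every component $C$ of a regular fibre, Jensen's
inequality gives $\int_C|\avg|^p\lambda\le\int_C|J_\Phi|^p\lambda$. Both sides vary
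continuously with the regular value. Summing them over components and integrating over
the values gives the $p$-th powers of the two norms. So the norms agree exactly when
equality holds for every $C$.

For $p=1$ this says that $J_\Phi$ does not take both signs on $C$. For $p>1$ it says
that $J_\Phi$ is constant on every $C$, that is, $dF\wedge dG\wedge dJ_\Phi=0$ on
$\Mreg$. This form vanishes at critical points of $\Phi$, and $\Mreg$ is dense in the
set of regular points by Lemma~\ref{lem:count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
For $U$ and $Q$ as in (ii), the map $\Phi:U\to Q$ is proper. Assume (i), put
$\Phi_k:=(F_k,G_k)$, and let $\chi\in C_c^\infty(Q)$. For large $k$,
Lemma~\ref{lem:invariance} gives
$\int_U\chi(\Phi_k)J_{\Phi_k}\mu=\int_U\chi(\Phi)J_\Phi\,\mu$. Let $k\to\infty$, and
then let $\chi$ increase to the indicator function of $Q$. This proves (ii).

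Assume (ii), and fix $\epsilon>0$. Only countably many horizontal or vertical lines
have a preimage of positive volume. Choose a square grid of mesh $\epsilon$ that uses
none of them. The components $U_1,U_2,\dots$ of the preimages of its open squares cover
$M$ up to a null set. Choose $N$ so that $h-J_\Phi$ has $L^p$ norm less than $\epsilon$
outside $U_1\cup\dots\cup U_N$, and apply Proposition~\ref{prop:main} on
$U_1,\dots,U_N$. We obtain a pair which is $\epsilon$-close to $(F,G)$ and whose
bracket is $2\epsilon$-close to $h$ in $L^p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pb4}]
Let $Q:=(0,1)^2$. An admissible map has compact support and sends $X$ outside $Q$.
Admissible maps form a convex set, so the linear homotopy between two of them,
restricted to a component $U$ of $M\setminus X$, is proper over $Q$. By
Lemma~\ref{lem:invariance}, $a_U$ is well defined. A fibre over $Q$ is a compact subset
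of $M\setminus X$, so it meets only finitely many $U$. On the whole of $M$ an
admissible map is proper over $\R^2\setminus\{0\}$ and has empty fibres there, which
gives $\sum_Ua_U=0$.

By \eqref{eq:count}, $\int_U|\{F,G\}|\,\mu\ge|a_U|$ for every admissible pair.
H\"older's inequality now gives the inequality $\ge$ in \eqref{eq:pb4}.

For the converse, take an admissible map $\Phi_0$ with values in $[0,1]^2$ and a
regular value $v\in Q$, and let $Z:=\Phi_0^{-1}(v)$. For each $U$ meeting $Z$, choose a
compact connected set $Z_U\subset U$ of positive volume containing $Z\cap U$. Choose
$\zeta\in C_c^\infty(M\setminus X)$ with $0\le\zeta<1$, positive on all the sets $Z_U$,
and put $\Phi:=(1-\zeta)\Phi_0+\zeta v$. This map is admissible, has $Z$ as its regular
fibre over $v$, and sends each $Z_U$ into $Q$. Outside $\Phi^{-1}(Q)$ one of its
components attains an extremum, so $J_\Phi=0$ there.

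The set $\Phi^{-1}(Q)$ has finite volume, and each of its components $U'$ is mapped
properly to $Q$. The fibre volume of $U'$, which equals $\int_{U'}J_\Phi\,\mu$, is
$a_U$ if $U'\supset Z_U$. It is zero if $U'$ contains no $Z_U$. Apply
Proposition~\ref{prop:main}, with $h$ constant, on larger and larger finite collections
of these components. The resulting maps are admissible, and we obtain
$(pb_4^p)^p\le\sum_U|a_U|^p\mu(Z_U)^{1-p}$. It remains to let each $Z_U$ exhaust $U$.
\end{proof}

\section{Filling by thin products.}\label{sec:products}

In this section and the next, $U$, $Q$, $\Phi$ and $p$ are as in
Proposition~\ref{prop:main}. A {\it modification} is a smooth map $U\to Q$ which equals
$\Phi$ outside a compact set. Modifications form a convex set. Each of them is proper
and has a bounded bracket. By Lemmas~\ref{lem:count} and~\ref{lem:invariance} they all
have the same fibre volume $a$, and
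\begin{equation}\label{eq:total}
\int_UJ_\Psi\,\mu=a\,|Q|\qquad\text{for every modification }\Psi .
\end{equation}

Here is the plan of the proof. After a small change of the map, we fill almost all of
$U$ by the product of one connected surface and a tiny cube, in such a way that the map
is constant on each copy of the cube. Inside the product a regular fibre consists of
finitely many cubes, so we are back to counting intersection points on a surface.
Because the surface is connected, points of opposite signs can be cancelled, however
far apart they lie in $U$. This produces a fibre with almost no superfluous volume, and
\eqref{eq:count} converts it into a map whose bracket has almost minimal $L^1$ norm. A
second filling then lets us distribute the bracket over $U$ as we wish.

\begin{defin}
A {\it thin product} for a modification $\Psi$ is a symplectic embedding
$\iota:S\times D\to U$ such that $\Psi(\iota(z,w))=\psi(z)$ does not depend on $w$.
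Here $S$ is a compact connected surface, possibly with boundary, with an area form
$\sigma$, and $D$ is an open cube in $(\R^{2n-2},\omega_0)$ centred at the origin. If
$n=1$, then $D$ is a point and $|D|=1$. The sets $\iota(\{z\}\times D)$ are called
{\it slices}.
\end{defin}

On a thin product $J_\Psi(\iota(z,w))=J_\psi(z)$, where $J_\psi$ is the bracket on
$(S,\sigma)$. The next lemma transfers constructions from $S$ to $U$. It rests on the
fact that a common cutoff in the transverse variables contributes no derivatives to the
bracket. Buhovsky uses this fact, in a neighbourhood of a symplectic disc, in
\cite{B2}.

\begin{lemma}\label{lem:transfer}
Let $\iota$ be a thin product for $\Psi$ with image $P$, and let $\psi':S\to Q$ be a
smooth map equal to $\psi$ near $\partial S$. Then there are open cubes $D_m$
exhausting $D$, and modifications $\Psi_m$ with uniformly bounded brackets, such that
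$\Psi_m=\Psi$ near $U\setminus P$ and $\Psi_m(\iota(z,w))=\psi'(z)$ for $w\in D_m$.
\end{lemma}

\begin{proof}
Choose $\chi_m\in C_c^\infty(D)$ with values in $[0,1]$, equal to $1$ on $D_m$. Put
$\psi_t:=(1-t)\psi+t\psi'$ and $\Psi_m(\iota(z,w)):=\psi_{\chi_m(w)}(z)$, and extend by
$\Psi$. The bracket on $S\times D$ is the sum of the brackets in $z$ and in $w$. The
latter vanishes for $\Psi_m$, because the $w$-differentials of both components are
multiples of $d\chi_m$. Hence $J_{\Psi_m}(\iota(z,w))=J_{\psi_t}(z)$ with
$t=\chi_m(w)$, and this is bounded independently of $m$.
\end{proof}

\begin{lemma}\label{lem:filling}
Fix a Riemannian metric on $U$. For every modification $\Psi$ and every $\epsilon>0$,
there is a modification $\Psi'$ with $\|J_{\Psi'}-J_\Psi\|_p<\epsilon$ which has a thin
product whose image $P$ satisfies $\mu(U\setminus P)<\epsilon$ and whose slices have
diameter less than $\epsilon$.
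\end{lemma}

The scheme of the proof, which is to join boxes by thin tubes and to fold inside each
box, comes from F.~Schlenk's asymptotic filling of symplectic manifolds by skinny
polydiscs \cite{Sch}. What is needed in addition is to adapt the filling to the map.

\begin{proof}
If $n=1$, let $S$ be a large compact connected subsurface of $U$. Assume that
$n\ge2$. We will change $\Psi$ finitely many times, keeping its name. Each change of
the bracket will be arbitrarily small in $L^p$, and each discarded set will have
arbitrarily small volume.

We use the following operation twice. Take a chart with coordinates
$(u,t)\in\R^{2n-l}\times\R^l$, $l\ge1$, and a compact set $Z\times\{0\}$ in it. Let
$\zeta(u)$ be a cutoff function equal to $1$ on $Z$ and supported close to $Z$, and let
$\chi(t)$ be a cutoff function equal to $1$ on $[-1,1]^l$. Both take values in $[0,1]$.
For small $s>0$, replace $\Psi$ by
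\begin{equation}\label{eq:flatten}
\Psi(u,t)+\zeta(u)\,\chi(t/s)\,\big(\Psi(u,0)-\Psi(u,t)\big).
\end{equation}
This is a modification, since $Q$ is convex. It does not depend on $t$ on
$Z\times[-s,s]^l$, and it agrees with $\Psi$ wherever $\Psi(u,t)=\Psi(u,0)$. The added
term has first derivatives bounded uniformly in $s$, and its support has volume
$O(s^l)$. So the change of the bracket tends to zero in $L^p$ as $s\to0$. We call this
{\it flattening in the variable $t$ along $Z$}.

\medskip\noindent\underline{Step 1: Boxes.}
A {\it box} is a set $R\times B$ in a Darboux chart with coordinates
$(z,w)\in\R^2\times\R^{2n-2}$, where $R$ is a closed square and $B$ is a closed cube,
both centred at the origin. We write $z=(x,y)$.

Cover $U$, up to a small volume, by finitely many disjoint closed cubes in Darboux
charts. Fix a small $\theta>0$, and subdivide these into cubes of side comparable to
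$\rho$, where $\rho\ll\theta$. In a small cube with centre $c$, choose an affine map
$A$ such that
\[
A(c)=\Psi(c),\qquad |dA-d\Psi(c)|\le\rho,\qquad J_A\ne0 .
\]
Let $\xi$ be a cutoff function supported inside this cube, equal to $1$ on the
concentric cube of relative size $1-\theta$, with $|d\xi|=O(1/(\theta\rho))$. Replace
$\Psi$ by $\Psi+\xi(A-\Psi)$. On the cube $A-\Psi=O(\rho^2)$ and $d(A-\Psi)=O(\rho)$.
So the total change is $O(\rho/\theta)$ in $C^1$ and is supported in a fixed compact
set. In particular the values stay in $Q$ for small $\rho$.

Since $J_A\ne0$, the kernel of $dA$ is a symplectic subspace of codimension two. Hence
in suitable linear symplectic coordinates $(z,w)$ the map $A$ depends only on $z$. Fill
each inner cube, up to a small volume, by finitely many disjoint boxes in translates of
these coordinates. We obtain disjoint boxes $W_1,\dots,W_N$ which fill $U$ up to a
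small volume, and on each of which $\Psi$ depends only on $z$.

In each box $R\times B$, flatten in the variable $z$ along $B$, without touching the
other boxes. Then $\Psi$ still depends only on $z$ in the box. In addition it is
constant on $R_0\times B$, where $R_0$ is a small square in the interior of $R$.

\medskip\noindent\underline{Step 2: Bands between the boxes.}
The complement of the boxes is connected and has dimension at least four. So there are
disjoint embedded arcs $\gamma_i:[0,1]\to U$, $1\le i<N$, from $W_i$ to $W_{i+1}$,
which meet the boxes only at their endpoints. We arrange that near its ends $\gamma_i$
runs along the $x$-axes of the two charts with velocity $\partial_x$.

There is a symplectic embedding $\kappa_i$ of a neighbourhood of the segment
$[0,1]\times\{0\}\times\{0\}\subset\R\times\R\times\R^{2n-2}$ into $U$, such that
$\kappa_i(x,0,0)=\gamma_i(x)$ and such that, near the ends, $\kappa_i$ is a translation
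in $x$ with respect to the charts of $W_i$ and $W_{i+1}$. Indeed, the stabilizer of a
nonzero vector in the linear symplectic group is connected. So $\dot\gamma_i$ can be
completed to a symplectic frame along $\gamma_i$ which is the coordinate frame near
both ends. Take a smooth embedding with this derivative along the segment and with the
required form near the ends. The difference between the pulled-back form and the
standard form vanishes at the points of the segment and near its ends. The same holds
for the primitive obtained by contracting $(y,w)$ radially. Moser's argument therefore
makes the embedding symplectic without changing it on the segment or near the ends.

Shrink the neighbourhoods so that their images are disjoint and meet the boxes only in
the end zones $x\le0$ and $x\ge1$, where $\kappa_i$ is a translation. Fix a small
$\eta>0$, and flatten in the variable $w$ along $[0,1]\times[-\eta,\eta]$ in each chart
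$\kappa_i$. This does not change $\Psi$ on the boxes, where it was already independent
of $w$. The map we now have is $\Psi'$.

For small $r>0$ put $D:=(-r/2,r/2)^{2n-2}$. The sets
$\kappa_i([0,1]\times(-\eta,\eta)\times D)$ will be called {\it bands}. On them
$\Psi'$ does not depend on $w$.

\medskip\noindent\underline{Step 3: Sheets and bridges inside a box.}
Consider a box $R\times B$, and let $e_1,\dots,e_{2n-2}$ be the standard basis of
$\R^{2n-2}$. Choose disjoint closed squares $H_1,\dots,H_{2n-2}\subset R_0$,
independent of $r$, and let $R'$ be the interior of $R$ with these squares removed. Put
\[
\Lambda:=\{q\in r\Z^{2n-2}:\ q+D\subset B\}.
\]
The {\it sheets} $R'\times(q+D)$, $q\in\Lambda$, are disjoint and fill the box up to a
small volume. We parametrize them by $(z,w)\mapsto(z,q+w)$.

Write $H_j=[x_j,x_j']\times[y_j,y_j']$, and let $I_j$ be the open middle third of
$[y_j,y_j']$. Choose a smooth function $\beta_j:\R\to[0,1]$ equal to $0$ near
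$(-\infty,x_j]$ and to $1$ near $[x_j',\infty)$. Define a diffeomorphism of $\R^{2n}$
by
\[
T_j(x,y,w):=\big(x,\ y-r\beta_j'(x)\,\omega_0(e_j,w),\ w+r\beta_j(x)e_j\big).
\]
It is symplectic. Indeed, with $\alpha:=r\beta_j'(x)\,dx\wedge\omega_0(e_j,\cdot)$, the
pullback of $dx\wedge dy$ is $dx\wedge dy-\alpha$ and the pullback of $\omega_0$ is
$\omega_0+\alpha$.

Whenever $q$ and $q+re_j$ both lie in $\Lambda$, consider the {\it bridge}
\[
[x_j,x_j']\times I_j\times D\ni(z,w)\longmapsto T_j(z,q+w).
\]
For small $r$ its image lies in $H_j\times B$. So it is disjoint from the sheets and
the bands, and $\Psi'$ is constant on it. Different bridges are disjoint, since the
squares $H_j$ are disjoint and each $T_j$ is injective. Near $x=x_j$ the map $T_j$ is
the identity, and near $x=x_j'$ it is the translation by $re_j$. Thus the bridge
smoothly continues the parametrization of the sheet $q$ at one end, and that of the
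sheet $q+re_j$ at the other.

\medskip\noindent\underline{Step 4: Assembling.}
Take a copy of $R'$ for each sheet, of $[x_j,x_j']\times I_j$ for each bridge, and of
$[0,1]\times(-\eta,\eta)$ for each band. Attach each bridge to its two sheets, and
attach the $i$-th band to the sheets $q=0$ of $W_i$ and $W_{i+1}$. All the gluing maps
are translations, so we obtain an open surface $S_0$ with an area form. It is
connected, because each $R'$ is connected and each $\Lambda$ is a cubical array
containing $0$.

The parametrizations combine into an injective local symplectomorphism
$\iota:S_0\times D\to U$, which is therefore an embedding. Its image fills $U$ up to a
small volume, its slices have diameter $O(r)$, and $\Psi'\circ\iota$ does not depend on
$w$. Finally, let $S\subset S_0$ be a compact connected subsurface with smooth boundary
that carries almost all of the area.
\end{proof}

\section{Prescribing the bracket.}\label{sec:prescribe}

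We use Moser's theorem \cite{M} in the following form. Let $\rho$ and $\rho'$ be
positive area forms on a compact connected oriented surface, which agree near the
boundary and have the same total area. Then $\Theta^*\rho=\rho'$ for some
diffeomorphism $\Theta$ which is the identity near the boundary. If $E$ and $E'$ are
smooth closed discs in the interior with $\rho(E)=\rho'(E')$, we may also require that
$\Theta(E')=E$. To see this, first move $E'$ onto $E$, then stretch transversally to
$\partial E'$ so that the forms agree near this curve, and then apply the theorem on
each side of it.

\begin{lemma}\label{lem:cancel}
The infimum of $\|J_\Psi\|_1$ over all modifications $\Psi$ equals $|a|\,|Q|$.
\end{lemma}

\begin{proof}
By \eqref{eq:total}, the infimum is at least $|a|\,|Q|$. For a modification $\Psi$ set
\[
K_\Psi(v):=\int_{\Psi^{-1}(v)}|\Omega| .
\]
This function is integrable on $Q$ by \eqref{eq:count}. Fix $\epsilon>0$. We first find
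a modification for which the mean of this function over some disc is less than
$|a|+2\epsilon$.

Since $U$ has finite volume and $J_\Phi$ is bounded, Lemma~\ref{lem:filling} gives a
modification $\Psi$ and a thin product for it, with image $P$, such that
$\int_{U\setminus P}|J_\Psi|\,\mu<\epsilon|Q|$. Put
$e(v):=\int_{\Psi^{-1}(v)\setminus P}|\Omega|$. By \eqref{eq:count},
$\int_Qe\,dv<\epsilon|Q|$. So we can choose a Lebesgue point $v\in Q$ of $e$ with
$e(v)<\epsilon$, which is a regular value of $\Psi$ and does not lie in
$\psi(\partial S)$. Then $v$ is a regular value of $\psi$. Let $d$ be the number of
points of $\psi^{-1}(v)$, counted with signs. The part of $\Psi^{-1}(v)$ inside $P$
consists of the slices over these points, and the integral of $\Omega$ over it is
$d\,|D|$. Consequently
\[
|d|\,|D|\le|a|+e(v)<|a|+\epsilon .
\]

Next we cancel preimages of opposite signs, as in Hopf's degree theorem. Since $S$ is
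connected, $\psi^{-1}(v)$ lies inside a closed disc $E$ in the interior of $S$. The
loop $\psi|_{\partial E}$ winds $d$ times around $v$. Take $|d|$ disjoint small discs
inside $E$, and map each of them diffeomorphically onto a small disc around $v$, with
the orientation given by the sign of $d$. The set $Q\setminus\{v\}$ is homotopy
equivalent to a circle and the winding numbers match. So this map extends smoothly to
$E$, agreeing with $\psi$ near $\partial E$ and sending the rest of $E$ into
$Q\setminus\{v\}$. Extend it by $\psi$ to a map $\psi':S\to Q$.

If $V\Subset Q$ is a small enough disc centred at $v$, then every point of $V$ has
exactly $|d|$ preimages under $\psi'$, and $\int_Ve\,dv<\epsilon|V|$. Let $\Psi_m$ be
given by Lemma~\ref{lem:transfer}. Using \eqref{eq:count} on $U$ and on $S$, and the
uniform bound on the brackets, we get
\[
\int_VK_{\Psi_m}\,dv=\int_{\Psi_m^{-1}(V)}|J_{\Psi_m}|\,\mu
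\ \underset{m\to\infty}{\longrightarrow}\
\int_Ve\,dv+|D|\,|d|\,|V|<(|a|+2\epsilon)\,|V| .
\]
Fix $m$ for which $\int_VK_{\Psi_m}dv<(|a|+2\epsilon)|V|$.

It remains to stretch $V$ over almost all of $Q$. Choose uniformly bounded positive
smooth functions $u_k$ on $Q$, equal to $1$ near $\partial Q$ and with integral $|Q|$,
which converge almost everywhere to $|Q|/|V|$ on $V$ and to $0$ outside $V$. By Moser's
theorem, $u_k$ is the Jacobian of a compactly supported diffeomorphism $\Theta_k$ of
$Q$. The map $\Theta_k\circ\Psi_m$ is a modification, because $\Psi_m$ is proper. Its
bracket is $u_k(\Psi_m)J_{\Psi_m}$, so by \eqref{eq:count},
\[
\|J_{\Theta_k\circ\Psi_m}\|_1=\int_Qu_kK_{\Psi_m}\,dv
\ \underset{k\to\infty}{\longrightarrow}\
\frac{|Q|}{|V|}\int_VK_{\Psi_m}\,dv<(|a|+2\epsilon)\,|Q| .\qedhere
\]
\end{proof}

The brackets just constructed may be highly concentrated, and so may have large $L^p$
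norms. The next lemma will let us spread them out. We write $g_\pm:=\max(\pm g,0)$.

\begin{lemma}\label{lem:spread}
Let $(S,\sigma)$ be a compact connected surface with an area form, and let
$\psi:S\to\R^2$ be smooth. Suppose that $g\in L^p(S)$ satisfies
$\int_Sg_\pm\,\sigma=\int_S(J_\psi)_\pm\,\sigma>0$ for both signs. Then there are
diffeomorphisms $\Theta_k$ of $S$, equal to the identity near $\partial S$, such that
$J_{\psi\circ\Theta_k}\to g$ in $L^p$.
\end{lemma}

\begin{proof}
Put $b_k:=(J_\psi^2+k^{-2})^{1/2}$. Since $\int b_k\sigma\to\int|g|\sigma$, there are
positive smooth functions $u_k$ such that $u_k=b_k$ near $\partial S$,
$\int u_k\sigma=\int b_k\sigma$, and $u_k\to|g|$ in $L^p$. Let $\rho_k:=b_k\sigma$ and
$\rho_k':=u_k\sigma$, and let $A:=\{J_\psi>0\}$ and $A':=\{g>0\}$. By assumption,
$\rho_k(A)$ and $\rho_k'(A')$ have the same positive limit.

Every measurable subset of $S$ can be approximated in measure by a smooth closed disc
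in the interior: approximate it by finitely many disjoint discs, and join these by thin
strips. So there are discs $E_k$ and $E_k'$ with $\rho_k(E_k\triangle A)\to0$ and
$\rho_k'(E_k'\triangle A')\to0$. By slightly shrinking one of the two, we may assume
that $\rho_k(E_k)=\rho_k'(E_k')$. Moser's theorem gives $\Theta_k$ with
$\Theta_k^*\rho_k=\rho_k'$ and $\Theta_k(E_k')=E_k$.

Let $s_k$ be $1$ on $E_k$ and $-1$ elsewhere, and define $s_k'$ in the same way from
$E_k'$. Then $s_kb_k\to J_\psi$ and $s_k'u_k\to g$ in $L^1$. Pulling back by $\Theta_k$
takes $J_\psi\sigma$ to $J_{\psi\circ\Theta_k}\sigma$, and takes $s_kb_k\sigma$ to
$s_k'u_k\sigma$. Hence
\[
\|J_{\psi\circ\Theta_k}-s_k'u_k\|_1=\|J_\psi-s_kb_k\|_1\longrightarrow0,
\]
and so $J_{\psi\circ\Theta_k}\to g$ in $L^1$. Finally, $|J_\psi|\le b_k$ implies
$|J_{\psi\circ\Theta_k}|\le u_k$. The functions $u_k^p$ are uniformly integrable, so
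the convergence holds in $L^p$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
After a change which is small in $L^p$ and preserves the integral, we may assume that
$h$ is continuous, has compact support, and takes both signs. Then
$\|h\|_1>|\int_Uh\,\mu|=|a|\,|Q|$.

By Lemma~\ref{lem:cancel}, some modification has a bracket of $L^1$ norm less than
$\|h\|_1$. Other modifications have brackets of arbitrarily large $L^1$ norm. For
example, take those equal to $v+c\,(\sin kx,\sin ky)$ on a fixed Darboux ball, where
$v\in Q$, $c>0$ is small and $k\to\infty$. Along the segment joining two modifications
this norm varies continuously. So there is a modification $\Psi$ with
$\|J_\Psi\|_1=\|h\|_1$. Together with \eqref{eq:total}, this gives
\[
\int_U(J_\Psi)_\pm\,\mu=\int_Uh_\pm\,\mu=:m_\pm>0 .
\]

Apply Lemma~\ref{lem:filling} to $\Psi$ with a small number $\eta$ in place of
$\epsilon$. We get a modification $\Psi'$, a thin product $\iota:S\times D\to U$ with
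image $P$, and the corresponding map $\psi:S\to Q$. Put $g_0(z):=h(\iota(z,0))$. The
functions $J_\Psi$ and $h$ are bounded and $h$ is uniformly continuous. So, as
$\eta\to0$,
\begin{equation}\label{eq:errors}
\|J_{\Psi'}\|_{L^p(U\setminus P)}+\|h\|_{L^p(U\setminus P)}\to0,\qquad
\sup_{S\times D}|h(\iota(z,w))-g_0(z)|\to0 .
\end{equation}
It follows that $|D|\int_S(J_\psi)_\pm\sigma$ and $|D|\int_S(g_0)_\pm\sigma$ both tend
to $m_\pm$. Hence there are constants $c_\pm\to1$ such that
$g:=c_+(g_0)_+-c_-(g_0)_-$ satisfies the hypothesis of Lemma~\ref{lem:spread}. The
second limit in \eqref{eq:errors} remains true with $g$ in place of $g_0$.

Fix $\eta$ so small that the function equal to $g(z)$ on $P$ and to $J_{\Psi'}$ on
$U\setminus P$ is within $\epsilon/3$ of $h$ in $L^p(U)$. By Lemma~\ref{lem:spread},
there is a map $\psi'=\psi\circ\Theta_k:S\to Q$, equal to $\psi$ near $\partial S$,
with $|D|^{1/p}\|J_{\psi'}-g\|_{L^p(S)}<\epsilon/3$. Now apply
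Lemma~\ref{lem:transfer} to $\Psi'$ and $\psi'$. The brackets of the resulting
modifications converge in $L^p$ to the function equal to $J_{\psi'}(z)$ on $P$ and to
$J_{\Psi'}$ on $U\setminus P$. So they are eventually within $\epsilon$ of $h$.
\end{proof}

\section{The rate of semicontinuity on surfaces.}\label{sec:rate}

Let $n=1$, and fix a complete Riemannian metric on $M$. We denote its closed balls by
$B(x,r)$. We again count intersections of level sets, and this time we keep track of how
far each intersection point can move. The errors will be summed with the help of the
following lemma, which is proved in Appendix~\ref{app:osc}.

\begin{lemma}\label{lem:osc}
Let $J\in C_c^\infty(M)$, and let $k\ge2$ be an integer. There is a constant $C$ such
that for all $0<\tau\le2\|J\|$ and all $r>0$,
\[
\int_{\supp J}\ \osc_{B(x,r)}\min(|J|,\tau)\ d\mu(x)\le C\tau\min(1,r\tau^{-1/k}).
\]
\end{lemma}

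\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Put $\Phi:=(F,G)$ and $J:=J_\Phi$. We may assume that $J\not\equiv0$. Let
$\Psi=(F',G')$, where $\|F'-F\|,\|G'-G\|\le\delta$. Since $\Phi$ has compact support,
there is a constant $L$ such that $(d\Phi_x)^{-1}$ has norm at most $L/|J(x)|$ whenever
$J(x)\ne0$. For such $x$ put $r(x):=4L\delta/|J(x)|$, and call $x$ {\it good} if
$|J|\ge|J(x)|/2$ on $B(x,r(x))$.

Let $x$ be good and let $v:=\Phi(x)$. Lift through $\Phi$, starting at $x$, the straight
segments of length less than $2\delta$ that issue from $v$. While a lift stays in
$B(x,r(x))$, its length is at most $2L/|J(x)|$ times the length of its image. So it
never reaches the boundary of this ball, and the whole segment lifts. The endpoints of
the lifts define a smooth right inverse $s_x$ of $\Phi$ on the open disc of radius
$2\delta$ about $v$, with values in $B(x,r(x))$. The map
\[
u\longmapsto v+\Phi(s_x(u))-\Psi(s_x(u))
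\]
sends the closed disc of radius $\sqrt2\,\delta$ about $v$ into itself. By Brouwer's
theorem it has a fixed point $u$, and then $x':=s_x(u)$ satisfies $\Psi(x')=v$.

Two continuous right inverses of a local diffeomorphism over the same disc either
coincide or have disjoint images. So distinct good points $x\in\Phi^{-1}(v)$ give
distinct points $x'\in\Psi^{-1}(v)$.

Let $m(x)$ be the minimum of $|J|^{p-1}$ on $B(x,r(x))$ if $x$ is good, and let
$m(x):=0$ otherwise. For $p=1$ we interpret $|J|^{p-1}$ as $1$. Applying
\eqref{eq:count} twice, we obtain
\[
\int_M|J|^{p-1}|J_\Psi|\,\mu=\int\sum_{x'\in\Psi^{-1}(v)}|J(x')|^{p-1}dv
\ \ge\ \int\sum_{x\in\Phi^{-1}(v)}m(x)\,dv=\int_Mm\,|J|\,\mu .
\]
By H\"older's inequality the left-hand side is at most $\|J\|_p^{p-1}\|J_\Psi\|_p$.
Therefore
\begin{equation}\label{eq:deficit}
\|J\|_p^{p-1}\,\Delta_p(\delta)\le\int_M\big(|J|^{p-1}-m\big)|J|\,\mu .
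\end{equation}

Split the last integral into the sets $\{\tau\le|J|<2\tau\}$, where $\tau\le\|J\|$ runs
over the integer powers of $2$. On such a set $r(x)\le4L\delta/\tau$. Let $o(x)$ be the
oscillation of $\min(|J|,2\tau)$ on $B(x,4L\delta/\tau)$. If $x$ is not good, then
$o(x)\ge\tau/2$. If $x$ is good, then the minimum of $|J|$ on $B(x,r(x))$ lies in
$[\tau/2,2\tau]$ and differs from $|J(x)|$ by at most $o(x)$. In both cases the
integrand in \eqref{eq:deficit} is at most $C\tau^{p-1}o(x)$. By Lemma~\ref{lem:osc},
for any $0<\kappa\le1$,
\[
\Delta_p(\delta)\le C\sum_\tau\tau^p\min\big(1,\delta\tau^{-1-1/k}\big)
\le C\delta^\kappa\sum_\tau\tau^{\,p-\kappa(1+1/k)} .
\]
If $\kappa<p$, the series converges for large $k$. This allows $\kappa=1$ when $p>1$,
and every $\kappa<1$ when $p=1$.
\end{proof}

\begin{example}\label{ex:sharp}
Suppose that $\{F,G\}\not\equiv0$ and $\delta\le\|F\|$. Replacing $F$ by
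$(1-\delta/\|F\|)F$ shows that $\Delta_p(\delta)\ge\delta\,\|\{F,G\}\|_p/\|F\|$. So for
$1<p<\infty$ the loss has order exactly $\delta$, for every non-commuting pair.

For $p=1$ a linear bound can fail, on any surface. Take a Darboux chart containing a
closed square $I\times I$, and let $G=y$ on this square. Let $\beta,b_1,b_2,\dots$ be
non-negative bump functions with maximum $1$, supported inside $I$, where the $b_j$ have
disjoint supports. Put $F:=\beta(y)\sum_j\epsilon_jb_j(x)$, where $\epsilon_j>0$
decrease so fast that $F$ is smooth. Then $\{F,G\}=\beta(y)\sum_j\epsilon_jb_j'(x)$.
Subtract $\delta$ from every $\epsilon_j$ that exceeds $\delta$. This changes $F$ by at
most $\delta$, and shows that
\[
\frac{\Delta_1(\delta)}{\delta}\ \ge\ 2\,\#\{j:\epsilon_j>\delta\}\int\beta\,dy
\ \underset{\delta\to0}{\longrightarrow}\ \infty .
\]
\end{example}

\appendix

\section{Proofs of Lemmas \ref{lem:count} and \ref{lem:invariance}.}
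\label{app:fibres}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Write $\Psi=(F,G)$. Near a regular point, $F$ and $G$ can be completed to a coordinate
system. By Sard's theorem and Fubini's theorem in these coordinates, the regular points
over critical values form a null set. At critical points $J_\Psi=0$, and almost every
fibre contains no critical points. So, using a partition of unity on the set of regular
points, we may assume that $u$ is supported in one such chart. There both identities
follow from Fubini's theorem applied to $J_\Psi\,\mu=dF\wedge dG\wedge\Omega$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:invariance}]
For $\chi\in C_c^\infty(O)$ consider
\[
\int_U\chi(\Psi_t)J_{\Psi_t}\,\mu=\int_U\Psi_t^*(\chi\,dv_1\wedge dv_2)\wedge\Omega .
\]
The integrand is the restriction of a closed, compactly supported form on
$[0,1]\times U$. By Stokes' theorem the integral does not depend on $t$. If
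$\int\chi\,dv=0$, then $\chi\,dv_1\wedge dv_2$ has a primitive with compact support in
the connected set $O$, and the integral vanishes. So it equals $a\int\chi\,dv$ for some
constant $a$. By Lemma~\ref{lem:count}, $\int_{\Psi_t^{-1}(v)}\Omega=a$ for almost every
$v\in O$. Near a regular value a proper map is a fibration with compact fibres, so this
integral is continuous there. Hence the equality holds for all regular values in $O$.
\end{proof}

\section{Proof of Lemma \ref{lem:osc}.}\label{app:osc}

We follow Y.~Yomdin's method of replacing a smooth function by its Taylor polynomials on
small squares \cite{Y}. The bound $C\tau$ is trivial. Put $s:=c\,\tau^{1/k}$ for a small
constant $c>0$. It remains to prove the bound $C\tau r/s$ when $r\le s$. Cover $\supp J$
by finitely many charts. At the cost of changing the constants, we may work in one chart
and use Euclidean balls. We cover the relevant compact part of the chart by $O(s^{-2})$
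squares of side $s$, and show that each square $\Sigma$ contributes $O(\tau rs)$.

On the concentric square of side $3s$ write $J=P+E$, where $P$ is a Taylor polynomial of
degree less than $k$, $|E|\le C\tau$ and $|\nabla E|\le C\tau/s$. Put
$T(t):=\min(|t|,\tau)$. For $x\in\Sigma$ and $x'\in B(x,r)$,
\[
|T(J(x'))-T(J(x))|\le|T(P(x')+E(x))-T(P(x)+E(x))|+C\tau r/s .
\]
The last term contributes $O(\tau rs)$ to the integral over $\Sigma$. The function
$t\mapsto T(t+E(x))$ is $1$-Lipschitz, and it is constant outside
$I:=[-(C+1)\tau,(C+1)\tau]$. So the first term is at most the length of
$I\cap P(B(x,r))$. By Fubini's theorem, the integral of this length over $\Sigma$ is
\begin{equation}\label{eq:tube}
\int_I\big|\{x\in\Sigma:\ B(x,r)\cap\{P=t\}\ne\emptyset\}\big|\,dt .
\end{equation}

For all but at most one $t$, the polynomial $P-t$ is nonzero. Its zero set then has
$O(k^2)$ connected components, and it meets a generic line in fewer than $k$ points.
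Take a generic square grid of mesh $r$. Only $O(s/r)$ of its lines pass near $\Sigma$. A
cell that meets the zero set either meets it on its boundary or contains a whole
component. So the zero set meets $O_k(s/r)$ cells near $\Sigma$, and the integrand in
\eqref{eq:tube} is $O_k(rs)$. Hence \eqref{eq:tube} is $O(\tau rs)$, as required. \qed

\end{document}
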